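\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\Fbar}{\overline F}
\newcommand{\Kbar}{\overline K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\solv}{{\operatorname{solv}}}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
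\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\fix}{fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Infinite torsion over large algebraic fields without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of positive dimension over a field $F$. When $F$ is finitely generated, it is known that almost every $\sigma\in\Gal_F$ fixes infinitely many torsion points of $A$. We settle the same question when $F$ is the maximal abelian or maximal solvable extension of a number field, a function field over an algebraically closed field, or the torsion field of another abelian variety. Outside a set of measure zero, $\sigma$ fixes infinitely many torsion points unless it acts on them with finite order. This exception can have positive measure. For a non-CM abelian variety over a number field $K$, we also show that the action of $\sigma$ on $K^\solv$ may be prescribed arbitrarily, provided that the centre of the endomorphism algebra is defined over $K$. A Jacobian of dimension four shows that this proviso cannot be dropped.
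\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of positive dimension over a field $F$ of characteristic $p\geq0$. We give $\Gal_F=\Aut(\Fbar/F)$ its Haar probability measure, and write $\Fbar(\sigma)$ for the subfield of $\Fbar$ fixed by $\sigma\in\Gal_F$. The letter $\ell$ always denotes a prime different from $p$, and $A_\tors$ is the group of points of $A(\Fbar)$ whose order is finite and not divisible by $p$.

Geyer and Jarden \cite{GJ78} conjectured that if $F$ is finitely generated, then $A(\Fbar(\sigma))$ has infinite torsion for almost all $\sigma$, and they proved this for elliptic curves. For number fields they later obtained it after a finite extension of $F$ \cite{GJ05}, and Zywina \cite{Zy} proved it over $F$ itself. Jarden and Petersen \cite{JP} extended Zywina's theorem to finitely generated fields of characteristic $0$. In characteristic $p$, cases with large monodromy were treated in \cite{AGP} and \cite{HZ}, and a recent preprint of Chen \cite{Ch} proves the conjecture in general.

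All of these results assume that $F$ is finitely generated. The question is equally natural over much larger fields. The torsion of $A(F)$ is still finite when $F$ is a finite extension of $\QQ^\ab$ \cite{Ri}. It is also finite, in the absence of CM factors, over the maximal abelian extension $k^\ab$ of a number field \cite{Za87}, and in the absence of constant factors, over $\CC(t)$. The earlier proofs rely on Frobenius elements or on a large group of homotheties, and the Galois groups of these fields provide neither.

There is also a new obstruction. If
\begin{equation}\label{E:obstruction}
1+\sigma+\cdots+\sigma^{m-1}=0\quad\text{on }A_\tors
\end{equation}
for some $m\geq1$, then the points of $A_\tors$ fixed by $\sigma$ are killed by $m$. For a nontrivial quadratic twist of a constant elliptic curve over $\CC(t)$, this happens for half of all $\sigma$. Our main theorem says that nothing else goes wrong. We write $k^\solv$ for the maximal prosolvable extension of $k$.

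\begin{thm}\label{T:main}
Let $F$ be one of the following fields:
\begin{enumerate}
\item $K(B_\tors)$, where $K$ is finitely generated over $\QQ$ or over an algebraically closed field, and $B$ is $\GG_m$ or an abelian variety over $K$, possibly zero;
\item a finite extension of $k^\ab$, where $k$ is a number field;
\item a finite extension of $k^\solv$, where $k$ is a number field.
\end{enumerate}
Let $A$ be an abelian variety of positive dimension over $F$. For almost all $\sigma\in\Gal_F$, either $\sigma$ acts on $A_\tors$ with finite order, or $A(\Fbar(\sigma))[\ell]\neq0$ for infinitely many $\ell$.

Consequently, for almost all $\sigma$, the group $A_\tors\cap A(\Fbar(\sigma))$ is finite if and only if \eqref{E:obstruction} holds for some $m$.
\end{thm}

The last assertion follows from the first. Indeed, if $\sigma^m$ acts trivially and the left side of \eqref{E:obstruction} is nonzero, then its image is a nonzero divisible group fixed by $\sigma$.

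When $F$ is finitely generated over $\QQ$, the cyclotomic character shows that almost every $\sigma$ acts with infinite order. Theorem~\ref{T:main} therefore contains the theorems of Zywina and of Jarden and Petersen. If $K$ is finitely generated over $\FF_p$ and $B\neq0$, then $K(B_\tors)$ contains $\overline\FF_p$ and is also covered by (a). The case $B=0$ for such $K$ is Chen's theorem, which we do not use.

We say that $A$ is \emph{CM} if $A_{\Fbar}$ is isogenous to a product of abelian varieties with complex multiplication.

\begin{cor}\label{C:main}
In each of the following cases, for almost all $\sigma\in\Gal_F$ we have $A(\Fbar(\sigma))[\ell]\neq0$ for infinitely many $\ell$:
\begin{enumerate}
\item $F$ is a finite extension of $k^\ab$ or $k^\solv$ for a number field $k$, and $A$ is not CM;
\item $F$ is finitely generated over an algebraically closed field $k$, and $A_{\Fbar}$ is not isogenous to an abelian variety defined over $k$.
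\end{enumerate}
\end{cor}

Our second theorem strengthens Zywina's conclusion over a number field. It applies to every single coset of $\Gal_{K^\solv}$, each of which is a null set in $\Gal_K$. A coset is given the translated Haar measure of $\Gal_{K^\solv}$.

\begin{thm}\label{T:coset}
Let $A$ be an abelian variety over a number field $K$ that is not CM, and suppose that $\Gal_K$ acts trivially on the centre of $\End(A_{\Kbar})\otimes\QQ$. Then for every $\tau\in\Gal_K$ and almost all $\sigma\in\tau\Gal_{K^\solv}$, we have $A(\Kbar(\sigma))[\ell]\neq0$ for infinitely many $\ell$. In particular, the same holds for almost all $\sigma\in\Gal_F$, for every field $K\subseteq F\subseteq K^\solv$.
\end{thm}

In \S\ref{S:examples} we show that the obvious stronger statements are false. There is a simple CM abelian surface over $\QQ^\ab$ for which infinite torsion has probability exactly $1/2$. Theorem~\ref{T:main} fails for some algebraic extensions of $\QQ$. Theorem~\ref{T:coset} fails without the hypothesis on the centre, for the Jacobian of a curve $y^5=x(x-1)(x-t)$. We do not classify all the fields for which Theorem~\ref{T:main} holds.

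\subsection{Galois representations}
Let $\rho_{A,\ell}$ and $\rho_{A,\ell^\infty}$ be the Galois representations on $A[\ell]$ and on the Tate module $T_\ell A$. A family of representations $(\rho_\ell)$ is \emph{independent} on a profinite group $\Pi$ if $\Pi\to\prod_\ell\rho_\ell(\Pi)$ is surjective. It is \emph{almost independent} on $\Pi$ if it is independent on an open subgroup. For a nonempty finite set $X$ of matrices, let $\fix(X)$ be the proportion of its elements that have $1$ as an eigenvalue.

\begin{prop}\label{P:key}
Let $F$ be as in Theorem~\ref{T:main}(a) or (b), and let $A$ be an abelian variety of positive dimension over $F$. There is an open normal subgroup $N'$ of $\Gal_F$ on which $(\rho_{A,\ell})$ is independent, such that each $\beta\in\Gal_F$ satisfies one of the following:
\begin{itemize}
\item[(I)] There is an integer $b\geq1$ such that $\sigma^b$ acts trivially on $A_\tors$ for all $\sigma\in\beta N'$. Moreover, $\rho_{A,\ell^\infty}(\Gal_F)$ is virtually abelian for every $\ell$.
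\item[(II)] $\sum_\ell\fix(\rho_{A,\ell}(\beta N'))=\infty$.
\end{itemize}
\end{prop}

Parts (a) and (b) of Theorem~\ref{T:main} follow by the argument used in \cite{Zy}. On the probability space $\beta N'$, the events $A(\Fbar(\sigma))[\ell]\neq0$ are independent and have probabilities $\fix(\rho_{A,\ell}(\beta N'))$. In case (II), the Borel--Cantelli lemma shows that infinitely many of them occur almost surely.

To deduce Corollary~\ref{C:main}, we examine what happens if (I) holds for some $\beta$. Suppose that $F=Kk^\ab$, where $K\supseteq k$ is a number field over which $A$ is defined. The Lie algebra of $\rho_{A,\ell^\infty}(\Gal_K)$ is then solvable. By Faltings' theorems \cite{FW} it is abelian and $A$ is CM. Suppose instead that $F$ is finitely generated over an algebraically closed field $k$. The Zariski closure of $\rho_{A,\ell^\infty}(\Gal_F)$ has semisimple identity component \cite[1.3.9 and 3.4.13]{De}, so it is finite. Thus $A[\ell^\infty]$ is rational over a finite extension $F'$ of $F$, and the Lang--N\'eron theorem shows that $A_{F'}$ is isogenous to its $F'/k$-trace. This proves the corollary except over $k^\solv$, which is reduced to $k^\ab$ in \S\ref{S:solvable}.

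The idea behind Proposition~\ref{P:key} is as follows. We descend $A$ to a finitely generated field and take a Frobenius element $\varphi$ close to $\beta$. It does not come from $\Gal_F$. However, unless (I) holds, we can choose $\varphi$ and $u\in\widehat\ZZ$ so that, for a set of primes $\ell$ of positive density, $\varphi^u$ has eigenvalue $1$ on $A[\ell]$ and acts there as an element of $\beta N'$ does. A second moment argument on a flag variety then turns this single element into a proportion $\gg1/\ell$.

The use of a Frobenius element with as many distinct eigenvalues as possible is taken from \cite{Zy}. Chen \cite[\S3]{Ch} bounds $\fix$ on cosets of a semisimple group by a different count, and also uses Steinberg's stable Borel pairs and their fixed tori. Our primes $\ell$ are supplied by a theorem of Perucca \cite{Pe}.

\section{Counting matrices}\label{S:counting}

In this section $n$ and $m$ are fixed positive integers. The words ``bounded'' and ``large'' refer to bounds depending only on $n$ and $m$, and $\ell$ is a large prime. For a subgroup $H$ of $\GL_n(\FF_\ell)$, let $H^+$ be the subgroup generated by its elements of order $\ell$.

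We use the following standard facts about a connected semisimple group $\bS\subseteq\GL_{n,\FF_\ell}$; see \cite{St}. The group $\bS(\FF_\ell)^+$ is the image of the $\FF_\ell$-points of the simply connected cover. It is perfect and has bounded index in $\bS(\FF_\ell)$. There is a \emph{Borel pair} $(\bB,\bT)$, that is, a Borel subgroup and a maximal torus in it, defined over $\FF_\ell$, and $\bS(\FF_\ell)^+$ permutes such pairs transitively. Let $\bU$ be the unipotent radical of $\bB$. Then $\bU(\FF_\ell)$ acts simply transitively on the maximal tori of $\bB$ defined over $\FF_\ell$, and every Borel subgroup defined over $\FF_\ell$ is $\bU(\FF_\ell)$-conjugate to one containing $\bT$.

\begin{lemma}\label{L:flag}
Let $\bS$ and $(\bB,\bT)$ be as above, and let $w$ be the order of the Weyl group. Let $H\subseteq\GL_n(\FF_\ell)$ be a subgroup that normalizes $\bS$ and contains $\bS(\FF_\ell)^+$, and let $D$ be the stabilizer of $(\bB,\bT)$ in $H$. If $y\in\GL_n(\FF_\ell)$ normalizes $H$, $\bS$, $\bB$ and $\bT$, then
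\[
\fix(yH)\geq w^{-2}\fix(yD).
\]
\end{lemma}

\begin{proof}
Put $\delta=\fix(yD)$, which we may assume is positive. Let $G=\langle y\rangle H$, and denote stabilizers by subscripts. Let $\Omega$ be the set of elements of $yH$ with eigenvalue $1$; it is stable under conjugation by $H$. For $x\in G$, let $f(x)$ be the number of Borel subgroups of $\bS$ over $\FF_\ell$ normalized by $x$.

We have $G_\bB=\langle y\rangle D\ltimes\bU(\FF_\ell)$. The projection $G_\bB\to\langle y\rangle D$ preserves characteristic polynomials, since a normal $\ell$-subgroup acts trivially on every composition factor of $\FF_\ell^n$. Hence $|\Omega\cap G_\bB|=\delta|H_\bB|$, and by transitivity
\[
\sum_{x\in\Omega}f(x)=\delta|H|.
\]

Every $H$-orbit of pairs of Borel subgroups over $\FF_\ell$ contains a pair $(\bB,\bB')$ with $\bT\subseteq\bB'$, so there are at most $w$ orbits. For such a pair, the set $X=yH\cap G_\bB\cap G_{\bB'}$ is empty or is a coset of $H_\bB\cap H_{\bB'}$. In the second case the orbit contributes $|H|\fix(X)$ to $\sum_{x\in\Omega}f(x)^2$. The projection maps $X$, with fibres of equal size, onto a coset in $yD$ of a subgroup containing $D_{\bB'}$. Since $D$ permutes the $w$ Borel subgroups containing $\bT$, we have $[D:D_{\bB'}]\leq w$. So $\fix(X)\leq w\delta$, and
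\[
\sum_{x\in\Omega}f(x)^2\leq w^2\delta|H|.
\]
The Cauchy--Schwarz inequality now gives $|\Omega|\geq w^{-2}\delta|H|$.
\end{proof}

The next proposition does not require $H$ to be large or to contain homotheties.

\begin{prop}\label{P:count}
There is a constant $c=c(n,m)>0$ with the following property for large $\ell$. Let $H\subseteq\GL_n(\FF_\ell)$ act semisimply on $\FF_\ell^n$, and let $g\in\GL_n(\FF_\ell)$ be a semisimple element normalizing $H$. Assume that
\begin{equation}\label{E:centralizer}
h^{m(\ell-1)}=1\quad\text{for every semisimple $h\in H$ commuting with $g$.}
\end{equation}
If $u\equiv1\pmod{n!}$ and $g^u$ has eigenvalue $1$, then $\fix(g^uH)\geq c/\ell$.
\end{prop}

\begin{proof}
Let $\bS$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log h)$, where $h\in H$ has order $\ell$. Nori's theorem \cite[Theorem B]{No} states that $H^+=\bS(\FF_\ell)^+$ for large $\ell$. The group $\bS$ is connected and is normalized by $H$ and $g$. The $\FF_\ell$-points of its unipotent radical form a normal $\ell$-subgroup of $H$, which is trivial by semisimplicity. So $\bS$ is reductive. Being generated by unipotent groups, it is semisimple, possibly trivial.

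\emph{Step 1: $g$ normalizes a Borel pair of $\bS$ defined over $\FF_\ell$.}
Let $\bT_0$ be a maximal torus, defined over $\FF_\ell$, of the centralizer of $g$ in $\bS$. By \eqref{E:centralizer}, the group $\bT_0(\FF_\ell)$ is killed by $m'(\ell-1)$ for a bounded integer $m'$.

Let $\bT_1$ be the maximal anisotropic subtorus of $\bT_0$, let $r$ be its dimension, and let $P$ be the characteristic polynomial of the Frobenius of $\Gal_{\FF_\ell}$ on its character lattice. Then $P(1)$ is nonzero and bounded, and $|\bT_1(\FF_\ell)|=P(\ell)\equiv P(1)\pmod{\ell-1}$. Thus $m'P(1)$ kills $\bT_1(\FF_\ell)$, and
\[
(\ell-1)^r\leq|\bT_1(\FF_\ell)|\leq|m'P(1)|^r.
\]
For large $\ell$ this forces $r=0$, so $\bT_0$ is split.

The centralizer $\bT$ of $\bT_0$ in $\bS$ is connected, reductive and normalized by $g$. A semisimple automorphism stabilizes a Borel pair over $\overline\FF_\ell$ \cite[Theorem 7.5]{St}, and so fixes the sum of the corresponding positive coroots. If the derived group of $\bT$ were nontrivial, it would therefore contain a nontrivial torus centralized by $g$. Together with the central torus $\bT_0$, this would contradict the maximality of $\bT_0$. Hence $\bT$ is a maximal torus of $\bS$, and no root is trivial on $\bT_0$. Choose a cocharacter of $\bT_0$ that pairs nontrivially with every root. It is defined over $\FF_\ell$ and fixed by $g$. The roots that are positive on it define the required Borel subgroup $\bB\supseteq\bT$.

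\emph{Step 2: the stabilizer of the Borel pair.}
Put $y=g^u$, and let $D$ be the stabilizer of $(\bB,\bT)$ in $H$. By Lemma~\ref{L:flag}, it suffices to show that $\fix(yD)\gg1/\ell$. An element of order $\ell$ in $D$ would lie in $\bS$ and hence in $\bT$, so $\ell\nmid|D|$. By Jordan's theorem, $D$ has an abelian normal subgroup of bounded index $j$, and this subgroup is generated by $n$ elements. The subgroup $C$ generated by all $j$-th powers in $D$ is therefore abelian, characteristic and of bounded index.

Write $\overline\FF_\ell^{\,n}=\bigoplus_\chi V_\chi$ for the weight decomposition under $C$. The element $g$ permutes the weights, of which there are at most $n$. So $g^{n!}$ centralizes $C$, and $y$ induces the same permutation as $g$. Choose an orbit $O$ such that $y$ has eigenvalue $1$ on $V_O=\bigoplus_{\chi\in O}V_\chi$. Put $s=|O|$ and $\nu=\prod_{\chi\in O}\chi$, and fix $\chi_0\in O$.

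For $a\in C$, the element $ya$ permutes the summands of $V_O$ cyclically. It has eigenvalue $1$ on $V_O$ if and only if $(ya)^s$ has eigenvalue $1$ on $V_{\chi_0}$. On that space $(ya)^s=\nu(a)y^s$. Hence $ya$ has eigenvalue $1$ for all $a\in\ker\nu$.

Finally, for $a\in C$ the element $a'=\prod_{i=0}^{n!-1}g^iag^{-i}$ of $C$ commutes with $g$, and $\chi_0(a')=\nu(a)^{n!/s}$. By \eqref{E:centralizer}, we get $|\nu(C)|\leq n!\,m(\ell-1)$. Therefore
\[
\fix(yD)\geq\frac{1}{[D:C]\,n!\,m\,(\ell-1)}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{P:key}}\label{S:key}

\subsection{Independence}

\begin{thm}\label{T:indep}
Let $A$ be an abelian variety over a field $K$ that is finitely generated over $\QQ$ or over an algebraically closed field. Then $(\rho_{A,\ell^\infty})$ is almost independent on $\Gal_K$.
\end{thm}

This is due to Serre \cite{Se13} for number fields, to Gajda and Petersen \cite{GP} for finitely generated extensions of $\QQ$, and to B\"ockle, Gajda and Petersen \cite{BGP} in the remaining case. If $A\neq0$, it also holds for $A\times\GG_m$, because $\rho_{A,\ell^\infty}$ determines the $\ell$-adic cyclotomic character.

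\begin{lemma}\label{L:indep}
Let $(\rho_\ell)$ be a family of representations of $\Gal_K$ that is almost independent on a closed normal subgroup $\Pi$. Every finite Galois extension $L_0/K$ lies in a finite Galois extension $L/K$ such that the family is independent on $\Pi\cap\Gal_L$.
\end{lemma}

\begin{proof}
Let $P$ be the image of $\Pi\cap\Gal_{L_0}$ in $\prod_\ell\rho_\ell(\Gal_K)$, and let $P_\ell$ be its intersection with the $\ell$-th factor. Almost independence implies that $\prod_\ell P_\ell$ is open in $P$. Its preimage $\Pi_1$ in $\Pi\cap\Gal_{L_0}$ is open in $\Pi$ and normal in $\Gal_K$. Choose an open normal subgroup $U\subseteq\Gal_{L_0}$ of $\Gal_K$ with $U\cap\Pi\subseteq\Pi_1$, and define $L$ by $\Gal_L=U\Pi_1$. Then $\Pi\cap\Gal_L=\Pi_1$.
\end{proof}

\subsection{Frobenius elements}\label{SS:Frob}
In this subsection we fix the following data:
\begin{itemize}
\item an infinite finitely generated field $K$ and an abelian variety $A\neq0$ over $K$, with $n=2\dim A$;
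\item a group $B'$ over $K$ that is $\GG_m$ or an abelian variety, possibly zero;
\item an odd prime $\ell_0\neq p$ and a finite Galois extension $L/K$ over which $(A\times B')[\ell_0]$ is rational;
\item a closed normal subgroup $N$ of $\Gal_K$ and an element $\beta\in N$.
\end{itemize}
Put $N_L=N\cap\Gal_L$ and $\calC=\beta\Gal_L$. In the applications, $N$ is the image of $\Gal_F$ in $\Gal_K$ and $N'$ is the preimage of $N_L$. So we may read (I) and (II) with $N$ and $N_L$ in place of $\Gal_F$ and $N'$.

\begin{lemma}\label{L:unipotent}
Let $b\geq1$. If $\rho_{A,\ell^\infty}(\sigma)^b$ is unipotent for all $\ell$ and all $\sigma\in\beta N_L$, then {\rm(I)} holds.
\end{lemma}

\begin{proof}
The $\Gal_K$-module $T_\ell A\otimes\QQ_\ell$ is semisimple \cite{FW,Za14} and $N$ is normal, so the Zariski closure $\bG$ of $\rho_{A,\ell^\infty}(N)$ over $\Qbar_\ell$ is reductive. On some component of $\bG$, all $b$-th powers are unipotent. That component contains an element $\gamma$ normalizing a Borel pair of $\bG^\circ$, and $\gamma$ commutes with the sum $\eta$ of the positive coroots. Since $\gamma^b\eta(t)^b$ is unipotent for all $t$, the cocharacter $\eta$ is trivial. Thus $\bG^\circ$ is a torus. It follows that $\bG$ is virtually abelian and has no unipotent element other than $1$.
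\end{proof}

Choose a normal integral scheme $\mathcal X$ of finite type over $\ZZ[1/\ell_0]$, with function field $K$, over which $A$ and $B'$ have good reduction. A \emph{Frobenius element} is an element $\varphi\in\Gal_K$ that lies in a decomposition group at a closed point of $\mathcal X$ and induces the Frobenius automorphism there. For $\ell$ different from the residue characteristic, its characteristic polynomials $P_\varphi$ on $T_\ell A$ and $P'_\varphi$ on $T_\ell B'$ have integer coefficients and do not depend on $\ell$. By the Chebotarev density theorem, the Frobenius elements at the points of any nonempty open subscheme of $\mathcal X$ are dense in $\Gal_K$. If $K$ is a number field, those at primes of degree one suffice.

Fix $m\geq1$ that kills every root of unity in every number field of degree at most $n!$. Let $d$ be the largest number of distinct values $\alpha^m$, with $\alpha$ a root of $P_\varphi$, that occurs for a Frobenius element $\varphi\in\calC$. We call a Frobenius element of $\calC$ \emph{generic} if it attains $d$.

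The elements of $\Qbar_{\ell_0}$ congruent to $1$ modulo $\ell_0$ form a torsion-free multiplicative group. Hence the eigenvalues of any element of $\rho_{A\times B',\ell_0^\infty}(\Gal_L)$ generate a torsion-free group, and the Zariski closure of this image is connected. The Zariski closure $\mathbf C$ of $\rho_{A\times B',\ell_0^\infty}(\calC)$ is therefore irreducible, and every nonempty open subset of $\calC$ has Zariski dense image in $\mathbf C$. Having at least $d$ distinct values $\alpha^m$ is a Zariski open condition. We conclude:
\begin{itemize}
\item[($*$)] The generic Frobenius elements that map into a given nonempty Zariski open subset of $\mathbf C$ are dense in $\calC$. This remains true if we shrink $\mathcal X$ or, for a number field, use only primes of degree one.
\end{itemize}

Put $e=n!\,[L:K]$. Let $u\in\widehat\ZZ$ have component $1$ at the primes dividing $e$, and component $0$ at all other primes. Then $u\equiv1\pmod e$, so $\varphi^u\in\calC$ for every $\varphi\in\calC$.

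\begin{lemma}\label{L:core}
Let $\varphi\in\calC$ be a generic Frobenius element. Let $\Lambda\subseteq\Qbar^\times$ be a finitely generated torsion-free group containing a root of $P_\varphi$. There are a constant $c>0$ and a set $\calS$ of primes not dividing $e$, with $\sum_{\ell\in\calS}1/\ell=\infty$, such that the following hold for $\ell\in\calS$:
\begin{enumerate}
\item Under some embedding $\Qbar\hookrightarrow\Qbar_\ell$, every $x\in\Lambda$ is a unit and satisfies $x^u=1$.
\item We have $\fix(\rho_{A,\ell}(\varphi^uN_L))\geq c/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following case of \cite[Main Theorem 1]{Pe}. Let $R$ be a point of infinite order on a torus over a number field $E$, and suppose that the smallest algebraic subgroup containing $R$ is connected. Then the order of $R$ modulo $\lambda$ is prime to $e$ for a set of primes $\lambda$ of $E$ of positive Dirichlet density.

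Take $E$ to contain $\Lambda$ and the roots of $P_\varphi$, and let $R$ be the point of $\GG_m^r$ given by a basis of $\Lambda$. Here $r\geq1$, since $1$ is not a root of $P_\varphi$. We keep only those $\lambda$ that have degree one, and let $\calS$ be the set of rational primes below them. We will discard finitely many primes without further comment. Part (a) is then clear.

Fix $\ell\in\calS$ and a corresponding $\lambda$. Let $\bar\rho$ be the semisimplification of $\rho_{A,\ell}$; passing to $\bar\rho$ does not change the proportion in (b). The group $H=\bar\rho(N_L)$ is normal in $\bar\rho(\Gal_K)$, so it acts semisimply. Let $g$ be the semisimple part of $\bar\rho(\varphi)$. Since $\ell\nmid e$, we have $g\in\bar\rho(\calC)$ and $g^u=\bar\rho(\varphi^u)$. By (a), the matrix $g^u$ has eigenvalue $1$. So (b) will follow from Proposition~\ref{P:count} once we verify \eqref{E:centralizer}.

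Let $a_1,\dots,a_d$ be the distinct $m$-th powers of the roots of $P_\varphi$. By the choice of $m$, no ratio $a_i/a_{i'}$ with $i\neq i'$ is a root of unity. We may thus assume that each $(a_i/a_{i'})^e$ has order greater than $n^2$ modulo $\lambda$. In particular, $g^m$ has exactly $d$ eigenspaces $V_1,\dots,V_d$, all defined over $\FF_\ell$.

Let $h\in H$ be semisimple and commute with $g$. For $0\leq j\leq n^2$, the element $g^{1+ej}h$ lies in $\bar\rho(\calC)$. It is the image of a Frobenius element of $\calC$ of residue characteristic different from $\ell$, so its $m$-th power has at most $d$ distinct eigenvalues. The eigenvalues of that $m$-th power on $V_i$ are $a_i^{1+ej}x$, where $x$ runs through the eigenvalues of $h^m$ on $V_i$. Each equation $a_i^{1+ej}x=a_{i'}^{1+ej}x'$ with $i\neq i'$ holds for at most one $j$ in our range, and there are fewer than $n^2$ such equations. For some $j$, none of them holds. Hence $h^m$ has only one eigenvalue on each $V_i$. This eigenvalue lies in $\FF_\ell$, and so $h^{m(\ell-1)}=1$.
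\end{proof}

In the situation of Lemma~\ref{L:core}, alternative (II) holds as soon as
\begin{equation}\label{E:goal}
\rho_{A,\ell}(\varphi^u)\in\rho_{A,\ell}(\beta N_L)\quad\text{for all but finitely many $\ell\in\calS$.}
\end{equation}

\subsection{Torsion fields and function fields}

\begin{lemma}\label{L:relative}
In the setting of \S\ref{SS:Frob}, suppose that $N$ acts trivially on $B'_\tors$, and that the image of $N_L$ in $\prod_\ell\Aut(T_\ell A)$ equals
\begin{equation}\label{E:image}
\prod_\ell\rho_{A,\ell^\infty}\big(\Gal_L\cap\ker\rho_{B',\ell^\infty}\big).
\end{equation}
Then $\beta$ satisfies {\rm(I)} or {\rm(II)}.
\end{lemma}

\begin{proof}
For a Frobenius element $\varphi\in\calC$, let $\alpha'_1,\dots,\alpha'_{n'}$ be the roots of $P'_\varphi$, and let $\Lambda'_\varphi$ be the group they generate. It is torsion-free, because $\calC$ acts trivially on $B'[\ell_0]$.

We first bound the multiplicative relations among the roots of $P_\varphi P'_\varphi$, following Serre's proof of the finiteness of Frobenius tori \cite[no.~133]{SeIV}. Let $q$ be the size of the residue field. Each root has absolute value $q^{1/2}$ or $q$ at the archimedean places, and is a unit at the finite places not dividing $q$. At a place $v$ dividing $q$, its slope $v(\cdot)/v(q)$ is a rational number in $[0,1]$ with denominator at most $n+n'$. A monomial in the roots is a root of unity exactly when all its absolute values are $1$. This is a system of linear equations on the exponents, drawn from a finite list that does not depend on $\varphi$. The roots of unity that arise have bounded degree, and so bounded order.

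It follows that there are integers $b,b'\geq1$, independent of $\varphi$, with this property: if a root $\alpha$ of $P_\varphi$ has a positive power in $\Lambda'_\varphi$, then $\alpha$ is a root of
\[
Q(T)=\prod_{|a_1|,\dots,|a_{n'}|\leq b'}\big(T^b-{\alpha'_1}^{a_1}\cdots{\alpha'_{n'}}^{a_{n'}}\big).
\]
The coefficients of $Q$ are regular functions of $P'_\varphi$ on the space of monic polynomials with nonzero constant term. So the condition that $P_\varphi$ divides $Q^n$ is a Zariski closed condition, defined over $\QQ$, on the pair $(P_\varphi,P'_\varphi)$.

Suppose that this condition holds for all Frobenius elements of $\calC$. By density, it holds for the characteristic polynomials of every $\sigma\in\calC$ on $T_\ell A$ and $T_\ell B'$, for every $\ell$. If $\sigma\in\beta N_L$, then $Q$ is a power of $T^b-1$. Lemma~\ref{L:unipotent} gives (I).

Otherwise, by ($*$), the condition fails for some generic $\varphi$. Then some root $\alpha$ of $P_\varphi$ has no positive power in $\Lambda'_\varphi$, so $\Lambda=\langle\alpha,\Lambda'_\varphi\rangle$ is torsion-free. Apply Lemma~\ref{L:core}, and take a large $\ell\in\calS$. The matrix $\rho_{B',\ell^\infty}(\varphi^u)$ has finite order, since the $\ell$-component of $u$ is $0$. All its eigenvalues are $1$ by Lemma~\ref{L:core}(a), so it is the identity. Hence $\beta^{-1}\varphi^u$ lies in $\Gal_L\cap\ker\rho_{B',\ell^\infty}$. Now \eqref{E:image} gives \eqref{E:goal}, and (II) holds.
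\end{proof}

We can now prove Proposition~\ref{P:key} for $F=K(B_\tors)$. After replacing $K$ by a finite extension inside $F$, we may assume that $A$ is defined over $K$. By Theorem~\ref{T:indep} and Lemma~\ref{L:indep}, there is a finite Galois extension $K'/K$ such that $(A\times B)[\ell_0]$ is rational over $K'$ and $(\rho_{A\times B,\ell^\infty})$ is independent on $\Gal_{K'}$. It suffices to produce data satisfying Lemma~\ref{L:relative}, since \eqref{E:image} includes the required independence.

If $K$ is finitely generated over $\QQ$, take $B'=B$, $L=K'$ and $N=\Gal_F$. Then \eqref{E:image} follows at once from independence on $\Gal_L$.

Suppose that $K$ is finitely generated over an algebraically closed field $k$. We may assume that $K\neq k$. We may also assume that $B$ is an abelian variety, since $B=\GG_m$ gives the same field as $B=0$. Write $K'=k(V)$, where $V$ is a smooth variety over which $A$ and $B$ extend to abelian schemes, and choose $x\in V(k)$. All these data descend to a finitely generated subfield $k_0$ of $k$. We obtain a field $K_0$ over which $A$ and $B$ are defined, a finite Galois extension $L=k_0(V_0)$ of $K_0$ corresponding to $K'/K$, and a point $x\in V_0(k_0)$. Here $V_0$ is smooth and geometrically connected, and $(A\times B)[\ell_0]$ is rational over $L$.

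Let $\Delta$ be the kernel of $\Gal_{K_0}\to\Gal_{k_0}$, which is the image of $\Gal_K$, and let $N\subseteq\Delta$ be the image of $\Gal_F$. We apply \S\ref{SS:Frob} over $K_0$, with
\[
B'=B\times(A_x\times B_x)_{K_0},
\]
where $A_x$ and $B_x$ are the fibres at $x$. The group $N$ acts trivially on $B'_\tors$, and $B'[\ell_0]$ is rational over $L$. By independence on $\Gal_{K'}$, the image of $N_L$ is
\[
\prod_\ell\rho_{A,\ell^\infty}\big(\Delta\cap\Gal_L\cap\ker\rho_{B,\ell^\infty}\big).
\]
This group is contained in \eqref{E:image}. For the reverse inclusion, let $s\colon\Gal_{k_0}\to\pi_1(V_0)$ be the section defined by $x$. Take $\sigma\in\Gal_L\cap\ker\rho_{B',\ell^\infty}$, with image $\sigma_0$ in $\Gal_{k_0}$. The element $s(\sigma_0)$ acts on $T_\ell(A\times B)$ as $\sigma_0$ acts on $T_\ell(A_x\times B_x)$, that is, trivially. So $\sigma s(\sigma_0)^{-1}\in\pi_1(V_0)$ acts on $T_\ell(A\times B)$ as $\sigma$ does. It lies in the geometric fundamental group of $V_0$, which is the image of $\Delta\cap\Gal_L$. This proves the reverse inclusion.

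\subsection{Maximal abelian extensions}
Let $F$ be a finite extension of $k^\ab$. Write $F=Kk^\ab$, where $K\supseteq k$ is a number field over which $A$ is defined. Put $\tilde A=\Res_{K/k}A$. As a $\Gal_K$-module, $T_\ell A$ is a direct summand of $T_\ell\tilde A$.

We first check that $(\rho_{\tilde A,\ell^\infty})$ is almost independent on $\Gal_{k^\ab}$. Commutator subgroups will always be taken closed. The image $P$ of $\Gal_k$ has an open normal subgroup of the form $\prod_\ell P_\ell$. Put $P_1=\prod_\ell[P,P_\ell]$. The centre of $P/P_1$ has finite index, so the commutator subgroup of $P/P_1$ is finite by Schur's theorem. Thus the product $P_1$ is open in $[P,P]$, which is the image of $\Gal_{k^\ab}$.

By Lemma~\ref{L:indep}, there is a finite Galois extension $L/k$ containing $K(\tilde A[15])$ such that the family is independent on $\Gal_{k^\ab}\cap\Gal_L$. We apply \S\ref{SS:Frob} with $B'=0$, $\ell_0=3$ and $N=\Gal_F$. Then $(\rho_{A,\ell})$ is independent on $N_L$. Fix $\beta\in N$.

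Put $k_\ell=k^\ab\cap L(\tilde A[\ell^\infty])$. We claim that there is a positive integer $f$, divisible by $3$ and independent of $\ell$, such that $k_\ell$ lies in the union over $r$ of the narrow ray class fields of $k$ modulo $f\ell^r$. Indeed, $k_\ell/k$ is unramified away from $\ell$ and a fixed finite set of places. Let $v\nmid\ell$ be a finite place in that set. Since $\tilde A$ is semistable over $L$, the inertia group at $v$ in $\Gal(k_\ell/k)$ has a pro-$\ell$ subgroup of index dividing $[L:k]$. So the $[L:k]$-th powers of the principal units at $v$ act trivially on $k_\ell$. They form an open subgroup of the units, which proves the claim.

Call $(\varphi,\pi)$ an \emph{admissible pair} if the following hold:
\begin{itemize}
\item $\varphi\in\calC$ is a generic Frobenius element at a prime $\mathfrak q$ of $K$ of degree one, whose norm $q$ is prime to $f$ and unramified in $k$;
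\item $\pi\equiv1\pmod f$ is a totally positive generator of $\mathfrak q\cap\OO_k$.
\end{itemize}
Let $\Lambda_\pi$ be the group generated by the numbers $\iota(\pi)$ for $\iota\colon k\hookrightarrow\Qbar$. It is torsion-free because $3\mid f$.

Suppose first that, for some admissible pair, a root $\alpha$ of $P_\varphi$ has no positive power in $\Lambda_\pi$. Apply Lemma~\ref{L:core} to the torsion-free group $\langle\alpha,\Lambda_\pi\rangle$, and take $\ell\in\calS$ prime to $fq$. By Artin reciprocity, the restriction of $\varphi$ to $k_\ell$ is the image of $\pi^{\pm1}\in(\OO_k\otimes\ZZ_\ell)^\times$. Lemma~\ref{L:core}(a) gives $\pi^u=1$ in this group, so $\varphi^u$ is trivial on $k_\ell$. Hence some $\sigma\in\Gal_{k^\ab}$ agrees with $\varphi^u$ on $L(\tilde A[\ell^\infty])$. This $\sigma$ lies in $\calC\cap\Gal_{k^\ab}=\beta N_L$. We obtain \eqref{E:goal}, and (II) holds.

Suppose now that, for every admissible pair, every root $\alpha$ of $P_\varphi$ satisfies a relation $\alpha^a=\prod_\iota\iota(\pi)^{a_\iota}$ with $a\geq1$. Let $v$ be a valuation of $\Qbar$ with $v(q)=1$. The prime $(\pi)$ has local degree one, so $v(\iota(\pi))$ equals $1$ for exactly one $\iota$ and vanishes for the others. Every $\iota$ arises in this way from some $v$. Thus each $a_\iota/a$ is a slope of $\alpha$, and lies in $\frac1{n!}\ZZ$. It follows that $\alpha^{n!}$ is an element of $\Lambda_\pi$ times a root of unity of bounded degree. So $\alpha^b\in\Lambda_\pi$ for an integer $b\geq1$ depending only on $n$ and $k$.

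Fix $\sigma\in\beta N_L$, a prime $\ell$ and an integer $r\geq1$. By ($*$), there is a generic Frobenius element $\varphi$, at a prime of degree one and large norm, that agrees with $\sigma$ on $A[\ell^r]$ and on the narrow ray class field of $k$ modulo $f\ell^r$. Since $\sigma$ is trivial on that field, $\varphi$ belongs to an admissible pair with $\pi\equiv1\pmod{f\ell^r}$. Then $\alpha^b\equiv1\pmod{\ell^r}$ for every root $\alpha$ of $P_\varphi$. The characteristic polynomial of $\rho_{A,\ell^\infty}(\sigma)^b$ is therefore congruent to $(T-1)^n$ modulo $\ell^r$. As $r$ is arbitrary, Lemma~\ref{L:unipotent} gives (I). This completes the proof of Proposition~\ref{P:key}.

\section{Solvable extensions}\label{S:solvable}

In this section we need a finer description of the Galois images over a number field.

\begin{thm}\label{T:image}
Let $A$ be an abelian variety over a number field $K$, and put $R=\End(A_{\Kbar})$. There is a finite Galois extension $L/K$, which may be taken to contain any given number field, such that $R$ is defined over $L$, the family $(\rho_{A,\ell^\infty})$ is independent on $\Gal_L$, and the following hold for all sufficiently large $\ell$:
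\begin{enumerate}
\item The Zariski closure $\mathcal G_\ell$ of $\rho_{A,\ell^\infty}(\Gal_L)$ in $\GL(T_\ell A)$ is a reductive group scheme over $\ZZ_\ell$ with connected fibres. The index of $\rho_{A,\ell}(\Gal_L)$ in $\mathcal G_\ell(\FF_\ell)$ is bounded independently of $\ell$.
\item The $\Gal_L$-modules $T_\ell A\otimes\QQ_\ell$ and $A[\ell]$ are semisimple, with commutants $R\otimes\QQ_\ell$ and $R/\ell R$.
\item Every weight of the generic fibre of $\mathcal G_\ell$ on $T_\ell A\otimes\Qbar_\ell$ pairs with every coroot to give $0$ or $\pm1$.
\end{enumerate}
\end{thm}

Part (a) is due to Serre \cite[nos.~136--138]{SeIV} and Wintenberger \cite{Wi}; see also \cite[\S2]{LLZ}. Part (b) is due to Faltings \cite{FW}. Part (c) says that the weights are minuscule, and is \cite[Corollary 5.11]{Pi}.

Let $\bS_\ell$ be the derived group of the special fibre of $\mathcal G_\ell$. For $\ell$ at least some $\ell_1$, part (a) shows that $\rho_{A,\ell}(\Gal_L)$ contains the perfect group $\bS_\ell(\FF_\ell)^+$, which is the commutator subgroup of $\mathcal G_\ell(\FF_\ell)$. By independence, the image of $\Gal_L$ in $\prod_{\ell\geq\ell_1}\Aut(A[\ell])$ has commutator subgroup
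\begin{equation}\label{E:perfect}
\prod_{\ell\geq\ell_1}\bS_\ell(\FF_\ell)^+.
\end{equation}
This group is perfect, so it lies in the image of $\Gal_{K^\solv}$.

\subsection{The maximal solvable extension}
We finish the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:main}. Write $F=Kk^\solv$, where $K\supseteq k$ is a number field over which $A$ is defined. Apply Theorem~\ref{T:image} to $\tilde A=\Res_{K/k}A$ over $k$, with $L\supseteq K$. If $A$ is CM, put $\Omega=L(\tilde A_\tors)$. Otherwise, let $\Omega$ be generated over $L$ by the groups $\tilde A[\ell]$ with $\ell\geq\ell_1$. In both cases, $J=\Gal(\Omega/L)$ has perfect commutator subgroup $J'$, trivial in the first case.

Put $k_1=L\cap k^\solv$ and $P=\Gal(\Omega/k_1)$, and let $P'$ and $P''$ be its first two derived subgroups. The group $P/J=\Gal(L/k_1)$ is perfect, so $P=P''J$. Also $P''\supseteq J''=J'$. Hence $P/P''$ is abelian, which means that $P'$ is perfect. It follows that $\Omega\cap k^\solv=\Omega\cap k_1^\ab$. As $K\subseteq\Omega$, the groups $\Gal_F$ and $\Gal_{Kk_1^\ab}$ have the same image in $P$, and they induce the same Haar measure on it.

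If $A$ is CM, this image determines the action on $A_\tors$, so Theorem~\ref{T:main} for $F$ follows from the theorem for $Kk_1^\ab$. If $A$ is not CM, it determines the action on $A[\ell]$ for all $\ell\geq\ell_1$. So Corollary~\ref{C:main} for $Kk_1^\ab$ gives both the corollary and the theorem for $F$.

\subsection{Proof of Theorem~\ref{T:coset}}
We use the notation of Theorem~\ref{T:image} for $A/K$. The group $\Gal_K$ acts on $R\otimes\QQ$ through a finite quotient and fixes the centre. By the Skolem--Noether theorem, each $\sigma\in\Gal_K$ acts as conjugation by an element $b_\sigma\in R\cap(R\otimes\QQ)^\times$, which we take from a fixed finite set. Choose a number field over which $R\otimes\QQ$ becomes a product of matrix algebras and the minimal polynomials of all the $b_\sigma$ split. Let $\calS$ be the set of sufficiently large primes that split completely in it.

We will show that there is a constant $c>0$ such that
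\begin{equation}\label{E:every coset}
\fix\big(\rho_{A,\ell}(\sigma)\,\bS_\ell(\FF_\ell)^+\big)\geq c/\ell\qquad\text{for all $\sigma\in\Gal_K$ and $\ell\in\calS$.}
\end{equation}
The image of $\tau\Gal_{K^\solv}$ is a union of cosets of \eqref{E:perfect}. Given \eqref{E:every coset}, the Borel--Cantelli lemma applies on each of these cosets, and both assertions of the theorem follow by Fubini's theorem.

Fix $\ell\in\calS$. We have $R\otimes\ZZ_\ell\cong\prod_iM_{r_i}(\ZZ_\ell)$, and correspondingly $T_\ell A=\bigoplus_iW_i\otimes\ZZ_\ell^{r_i}$, with $\mathcal G_\ell$ acting on the $W_i$. Since $A$ is not CM, the group $\rho_{A,\ell^\infty}(\Gal_L)$ is not abelian, so some $W_i$ has rank greater than $1$. Fix such an $i$, and put $W=W_i/\ell W_i$. By Theorem~\ref{T:image}(b), $W$ is absolutely irreducible under the special fibre of $\mathcal G_\ell$, and hence under $\bS_\ell$.

The operator $b_\sigma^{-1}\rho_{A,\ell}(\sigma)$ commutes with $R$. So $\rho_{A,\ell}(\sigma)$ acts on $W\otimes\FF_\ell^{r_i}$ as the tensor product of an automorphism of $W$ with $b_\sigma$. By the choice of $\calS$, the matrix $b_\sigma$ has an eigenvector $v\in\FF_\ell^{r_i}$. The subspace $W\otimes v$ is then stable under both $\rho_{A,\ell}(\sigma)$ and $\bS_\ell$.

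Put $H=\bS_\ell(\FF_\ell)^+$, and fix a Borel pair $(\bB,\bT)$ of $\bS_\ell$ over $\FF_\ell$. Since $\rho_{A,\ell}(\sigma)$ normalizes $\bS_\ell$, some $y\in\rho_{A,\ell}(\sigma)H$ normalizes this pair. The highest weight line of $W\otimes v$ is defined over $\FF_\ell$ and is stable under $y$. Let $\chi\neq0$ be the highest weight. The two fibres of a reductive group scheme have the same root datum, and the same weights on a lattice. So by Theorem~\ref{T:image}(c), some coroot pairs with $\chi$ to give $1$.

Thus $\chi$ is a primitive character of the maximal torus above $\bT$ in the simply connected cover. Its kernel there is connected, so by Lang's theorem $\chi$ maps $D=H\cap\bT(\FF_\ell)$ onto $\FF_\ell^\times$. Exactly one in $\ell-1$ of the elements of $yD$ therefore acts trivially on the highest weight line. Lemma~\ref{L:flag} now gives \eqref{E:every coset}.

\section{Examples}\label{S:examples}

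\subsection{Probability one half over $\QQ^\ab$}
Let $A$ be an abelian surface with $\End(A_{\Qbar})\otimes\QQ=E$ a non-Galois quartic CM field, and suppose that $A$ is defined over the real quadratic subfield of the reflex field $E^r$. Such surfaces are given in \cite{BS}. We regard $A$ over $F=\QQ^\ab$. The field of definition of its endomorphisms is $FE^r$ \cite[\S8.5]{Sh}. This is a quadratic extension of $F$, since $E^r/\QQ$ is not Galois.

Suppose that $\sigma\in\Gal_F$ is nontrivial on $E^r$. Then it acts on $E$ by complex conjugation, the only nontrivial automorphism of $E$. For each $\iota\colon E\hookrightarrow\Qbar_\ell$, it exchanges the eigenlines of $\iota$ and $\bar\iota$ in $T_\ell A\otimes\Qbar_\ell$. These lines span a nondegenerate plane for the Weil pairing, and $\sigma$ preserves the pairing because $F$ contains all roots of unity. So $\sigma$ has trace $0$ and determinant $1$ on each such plane. Hence $\sigma^2=-1$ on $A_\tors$, and the torsion of $A(\Fbar(\sigma))$ is killed by $2$.

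The group $\rho_{A,\ell^\infty}(\Gal_{FE^r})$ is abelian, and it is infinite by \cite{Ri}. Almost all its elements thus have infinite order. By Theorem~\ref{T:main}, the set of $\sigma\in\Gal_F$ for which $A(\Fbar(\sigma))$ has infinite torsion has measure exactly $1/2$.

\subsection{General base fields}
Let $A/\QQ$ be an elliptic curve without complex multiplication. By Serre's open image theorem \cite{Se72}, there is a $\tau\in\Gal_\QQ$ that generates a nonsplit Cartan subgroup of $\Aut(A[\ell])$ for all large $\ell$, and has no root of unity as an eigenvalue on any $T_\ell A$. Let $F$ be the fixed field of $\tau$ in $\QQ(A_\tors)$.

A random $\sigma\in\Gal_F$ acts as $\tau^z$, with $z$ random in $\widehat\ZZ$. Almost surely all components of $z$ are nonzero. Then $\sigma$ acts with infinite order and fixes finitely many points of each $A[\ell^\infty]$. For large $\ell$, it fixes a point of order $\ell$ with probability $1/(\ell^2-1)$. These probabilities have a finite sum, so $A(\Fbar(\sigma))$ almost surely has finite torsion. Thus Theorem~\ref{T:main} does not extend even to all subfields of torsion fields.

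\subsection{The hypotheses of Theorem~\ref{T:coset}}
If $A$ has complex multiplication over $K$, then every $\sigma\in\tau\Gal_{K^\solv}$ acts on $A_\tors$ as $\tau$ does. The Galois image contains all $j$-th powers of the homotheties $\widehat\ZZ^\times$, for some $j\geq1$ \cite[no.~136]{SeIV}, so $\tau$ can be chosen with finitely many fixed points. The hypothesis on the centre is needed for a subtler reason.

\begin{prop}
Let $t\in\QQ-\{0,1\}$, and let $A/\QQ$ be the Jacobian of $y^5=x(x-1)(x-t)$. There is a $\tau\in\Gal_\QQ$ such that $A(\Qbar(\sigma))$ has finite torsion for almost all $\sigma\in\tau\Gal_{\QQ^\solv}$.
\end{prop}

This family of curves is not isotrivial, so its generic Jacobian is not CM. By Hilbert's irreducibility theorem, infinitely many $t\in\QQ$ give the same $\ell$-adic image as the generic fibre, for a fixed $\ell$ \cite[no.~133]{SeIV}. For these $t$, the fourfold $A$ is not CM.

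\begin{proof}
Let $\zeta$ be a primitive fifth root of unity, let $E=\QQ(\zeta)$, and let $c\in\Gal_\QQ$ be a complex conjugation. The ring $\ZZ[\zeta]$ acts on $A_E$. The regular differentials have basis $dx/y^2$, $dx/y^3$, $dx/y^4$, $x\,dx/y^4$. So one conjugate pair of embeddings of $E$ occurs in the Lie algebra of $A$ with multiplicities $(1,1)$, and the other with multiplicities $(2,0)$. Let $\Sigma$ consist of $2$, $3$, $5$ and the primes of bad reduction.

Fix $\ell\notin\Sigma$. Put $R=\ZZ[\zeta]/\ell$, and let $R_0$ be the subring fixed by conjugation. The $R$-module $A[\ell]$ is free of rank $2$, and $c$ acts on it semilinearly. The Weil pairing has the form $\Tr_{R/\FF_\ell}((\zeta-\zeta^{-1})h)$ for a nondegenerate hermitian form $h$. Since $c$ negates the Weil pairing, $h$ is symmetric and $R_0$-valued on the fixed points of $c$. Choose an orthogonal basis fixed by $c$, with diagonal Gram matrix $Q\in\GL_2(R_0)$.

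An element $\gamma\in\Gal_E$ acts by a matrix $X$ with $X^{\mathsf T}Q\bar X=\nu Q$, where $\nu\in\FF_\ell^\times$ is its cyclotomic character. Put $\delta=\det X$, $Y=QX$ and $\kappa=Y_{12}-Y_{21}$. From $\bar Y=\nu(X^{\mathsf T})^{-1}Q$ we get $\bar\kappa=\nu\kappa/\delta$. The element $(c\gamma)^2$ acts by $\bar XX$, and
\[
X^{\mathsf T}Q(\bar XX-1)=\nu Y-Y^{\mathsf T}.
\]
A direct calculation gives
\[
\det(\nu Y-Y^{\mathsf T})=(\nu-1)^2\det Y+\nu\kappa^2=\delta\big((\nu-1)^2\det Q+\kappa\bar\kappa\big).
\]
Since $\delta\bar\delta=\nu^2$, Hilbert's Theorem 90 gives $z\in R^\times$ with $\delta/\nu=z/\bar z$. Then $\kappa/z\in R_0$, so $\kappa\bar\kappa$ is $z\bar z$ times a square in $R_0$. Consequently $c\gamma$ fixes no nonzero point of $A[\ell]$, provided that
\begin{equation}\label{E:bad}
\nu\neq1\quad\text{and}\quad-z\bar z\det Q\text{ is a non-square in every residue field of $R_0$.}
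\end{equation}
This condition depends only on $\delta$ and $\nu$, and hence only on the restriction of $\gamma$ to $E^\ab\subseteq\QQ^\solv$.

The determinant of $T_\ell A$ over $\ZZ[\zeta]\otimes\ZZ_\ell$ is a character of $\Gal_E$ that is crystalline above $\ell$. Its Hodge--Tate weights are the multiplicities found above. On the local units, a crystalline character is the algebraic character given by its Hodge--Tate weights \cite[\S2.3]{Se79}. So for every $a\in R^\times$, some product of inertia elements above $\ell$ has
\[
\nu=\Nm_{R/\FF_\ell}(a),\qquad\delta=\Nm_{R/\FF_\ell}(a)\cdot a/\bar a.
\]
Multiplying $\gamma$ by this element replaces $(z,\nu)$ by $(za,\nu\Nm_{R/\FF_\ell}(a))$. It does not change the action on any other Tate module, by good reduction. The norm $R^\times\to R_0^\times$ is surjective, so we can choose $a$ to satisfy the second condition in \eqref{E:bad}. As $\ell>5$, we can then scale $a$ by an element of $\FF_\ell^\times$ to satisfy the first as well.

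By \cite{JJ}, for almost all $\sigma\in\Gal_\QQ$ every group $A(\Qbar(\sigma))[\ell^\infty]$ is finite. By Fubini's theorem, there is a $\gamma_0\in\Gal_E$ such that this holds for almost all $\sigma\in c\gamma_0\Gal_{\QQ^\solv}$. The previous paragraph and compactness give a $\gamma\in\Gal_E$ that agrees with $\gamma_0$ on $T_\ell A$ for $\ell\in\Sigma$, and satisfies \eqref{E:bad} for every $\ell\notin\Sigma$. Take $\tau=c\gamma$.
\end{proof}

\begin{thebibliography}{GJ05}

\bibitem[AGP]{AGP} S.~Arias-de-Reyna, W.~Gajda and S.~Petersen, \emph{Abelian varieties over finitely generated fields and the conjecture of Geyer and Jarden on torsion}, Math. Nachr. \textbf{286} (2013), 1269--1286.

\bibitem[BGP]{BGP} G.~B\"ockle, W.~Gajda and S.~Petersen, \emph{Independence of $\ell$-adic representations of geometric Galois groups}, J. Reine Angew. Math. \textbf{736} (2018), 69--93.

\bibitem[BS]{BS} F.~Bouyer and M.~Streng, \emph{Examples of CM curves of genus two defined over the reflex field}, LMS J. Comput. Math. \textbf{18} (2015), 507--538.

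\bibitem[Ch]{Ch} X.~Chen, \emph{Torsion of abelian varieties over random algebraic extensions and the Geyer--Jarden conjecture}, arXiv:2612.02652.

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[FW]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, 3rd ed., Vieweg, 1992.

\bibitem[GP]{GP} W.~Gajda and S.~Petersen, \emph{Independence of $\ell$-adic Galois representations over function fields}, Compos. Math. \textbf{149} (2013), 1091--1107.

\bibitem[GJ78]{GJ78} W.-D.~Geyer and M.~Jarden, \emph{Torsion points of elliptic curves over large algebraic extensions of finitely generated fields}, Israel J. Math. \textbf{31} (1978), 257--297.

\bibitem[GJ05]{GJ05} W.-D.~Geyer and M.~Jarden, \emph{Torsion of abelian varieties over large algebraic fields}, Finite Fields Appl. \textbf{11} (2005), 123--150.

\bibitem[HZ]{HZ} C.-Y.~Hui and Z.~Zhou, \emph{On infinite torsion of non-CM abelian varieties over large algebraic fields of positive characteristic}, arXiv:2611.34528.

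\bibitem[JJ]{JJ} M.~Jacobson and M.~Jarden, \emph{Finiteness theorems for torsion of abelian varieties over large algebraic fields}, Acta Arith. \textbf{98} (2001), 15--31.

\bibitem[JP]{JP} M.~Jarden and S.~Petersen, \emph{Torsion of abelian varieties over large algebraic extensions of $\QQ$}, Nagoya Math. J. \textbf{234} (2019), 46--86.

\bibitem[LLZ]{LLZ} S.~Le Fourn, D.~Lombardo and D.~Zywina, \emph{Torsion bounds for a fixed abelian variety and varying number field}, arXiv:2208.02345.

\bibitem[No]{No} M.~V.~Nori, \emph{On subgroups of $\GL_n(\FF_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[Pe]{Pe} A.~Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory \textbf{129} (2009), 469--476.

\bibitem[Pi]{Pi} R.~Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998), 187--237.

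\bibitem[Ri]{Ri} K.~Ribet, \emph{Torsion points of abelian varieties in cyclotomic extensions}, Enseign. Math. \textbf{27} (1981), 315--319.

\bibitem[Se72]{Se72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Se79]{Se79} J.-P.~Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979), 155--188.

\bibitem[Se00]{SeIV} J.-P.~Serre, \emph{{\OE}uvres. Collected papers. IV}, Springer, 2000.

\bibitem[Se13]{Se13} J.-P.~Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

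\bibitem[Wi]{Wi} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\bibitem[Za87]{Za87} Yu.~G.~Zarhin, \emph{Endomorphisms and torsion of abelian varieties}, Duke Math. J. \textbf{54} (1987), 131--145.

\bibitem[Za14]{Za14} Yu.~G.~Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. \textbf{12} (2014), 659--674.

\bibitem[Zy]{Zy} D.~Zywina, \emph{Abelian varieties over large algebraic fields with infinite torsion}, Israel J. Math. \textbf{211} (2016), 493--508; arXiv:1012.2477.

\end{thebibliography}

\end{document}
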